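\documentclass[a4paper, 10pt, twoside, notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Single Measurement Stability without Doubling]{Single Measurement Stability for the Fractional Calder\'on Problem without Doubling Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of R\"uland's logarithmic stability estimate for the fractional Calder\'on problem with a single measurement. It consists of a quantitative antilocality estimate, which follows from polynomial approximation and is applied twice, and a local absorption argument. No extension problem, Carleman estimate or bound on the order of vanishing is needed. For $C^{0,\alpha}$ potentials the proof gives the explicit logarithmic exponent $\alpha/56$.
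\end{abstract}

\maketitle

\section{Introduction}

This note concerns the stable recovery of the potential $q$ in the exterior value problem
\begin{align}
\label{eq:main}
\begin{split}
((-\D)^s+q)u&=0 \mbox{ in } \Omega,\\
u&=f \mbox{ in } \R^n\setminus\overline{\Omega},
\end{split}
\end{align}
where $s\in(0,1)$. One fixed datum $f$ is prescribed in an exterior open set $W$, and one observes $\Lambda_q f:=(-\D)^s u|_W$. We make the customary assumption that zero is not a Dirichlet eigenvalue of $(-\D)^s+q$. It will only serve to define $\Lambda_q$.

The fractional Calder\'on problem goes back to Ghosh, Salo and Uhlmann \cite{GSU20}, who proved uniqueness from infinitely many measurements. In that setting the stability is logarithmic \cite{RS20}, and a logarithmic modulus cannot be avoided \cite{RS18}; see \cite{BCR24} for further instability results. Ghosh, R\"uland, Salo and Uhlmann \cite{GRSU20} showed that one non-trivial measurement already determines $q$, and R\"uland \cite{Rue21} proved the corresponding logarithmic stability estimate.

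The proof in \cite{Rue21} is the only one known to us. Following a strategy of \cite{Sin10,ASV13}, it establishes a polynomial lower bound $\|u\|_{L^2(B_r)}\geq cr^{\beta}$. This is done through bulk and boundary doubling estimates for the Caffarelli--Silvestre extension, which rest on the Carleman estimate of \cite{GRSU20} and on the three balls and boundary--bulk interpolation inequalities of \cite{RS20}. We show that the lower bound is not needed, and that the remaining work can be done directly in $\R^n$ with the kernel and the symbol of $(-\D)^s$.

\subsection{Main result and strategy}

With the function spaces of Section \ref{sec:prelims}, we prove the following estimate.

\begin{thm}
\label{thm:main}
Let $n\geq1$, $s\in(0,1)$ and $\alpha\in(0,1]$. Let $\Omega,W\subset\R^n$ be bounded, non-empty open sets with disjoint closures, and let $\Omega$ be Lipschitz. Suppose that $f\in\widetilde H^s(W)\setminus\{0\}$ and $q_1,q_2\in C^{0,\alpha}(\Omega)$ satisfy
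\begin{align*}
\|f\|_{H^s(W)}\leq F\|f\|_{L^2(W)},\qquad \|q_j\|_{C^{0,\alpha}(\Omega)}\leq E \mbox{ for } j\in\{1,2\}.
\end{align*}
Then, with $\delta:=\|\Lambda_{q_1}f-\Lambda_{q_2}f\|_{H^{-s}(W)}$,
\begin{align}
\label{eq:stab}
\|q_1-q_2\|_{L^\infty(\Omega)}\leq C\left[\log\left(2+\frac{\|f\|_{L^2(W)}}{\delta}\right)\right]^{-\alpha/56}.
\end{align}
The constant $C$ depends only on $n,s,\Omega,W,E,F$. For $\delta=0$ the right hand side is read as zero.
\end{thm}

The case $\alpha=s$ gives \cite[Theorem 1]{Rue21}. Indeed, the right hand side of \eqref{eq:stab} is a modulus of continuity in $\delta$, and it is at most $C'|\log(C'\delta)|^{-s/56}$ for $C'\delta<1$, where $C'=\max\{C,\|f\|_{L^2(W)}^{-1}\}$. The norm $\|f\|_{L^2(W)}$ is not listed among the a priori data in \cite{Rue21}, but the estimate cannot hold without a dependence on it, see Remark \ref{rmk:size}. The further hypotheses made there, namely $f\in\widetilde H^{s+\epsilon}(W)$, compact support of the $q_j$ and Lipschitz regularity of $W$, are not required. Moreover, the exponent is now independent of the a priori data. We have not tried to optimise it.

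Let $u_1,u_2$ be the two solutions and $v=u_1-u_2$. For continuous potentials, the uniqueness proof of \cite{GRSU20} uses antilocality twice: if $\delta=0$ then $v=0$, so $u_1$ and $(-\D)^su_1$ vanish on any ball where $q_1\neq q_2$, and so $u_1\equiv0$. We make this argument quantitative by means of two estimates.

\begin{itemize}
\item[(i)] If a compactly supported function and its fractional Laplacian are at most $e^{-k^4}$ on a ball of radius $2/k$, then its Fourier transform is at most $e^{-k}$ for $|\xi|\leq k$.
\item[(ii)] If the low frequencies of $v$ are exponentially small, then $u_1$ is exponentially small well inside any ball on which $q_1-q_2$ is close to a constant that is not too small.
\end{itemize}

Applying (i) to $v$, then (ii), and then (i) to $u_1$ shows that such a ball must be very small, which gives \eqref{eq:stab}. The point is that we never estimate a full norm of $v$. Such a norm is only logarithmically small, and this loss is what makes a polynomial lower bound for $u_1$ necessary in \cite{Rue21}. In (ii) the high frequencies of $v$ are instead absorbed by means of the equation.

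Estimate (i) quantifies the classical argument of M.~Riesz \cite{Rie38}, recalled in \cite{GSU20}, in which derivatives of the kernel generate a dense family of functions. Powers of the Laplacian are used to generate moments in \cite{GU21}. The closest quantitative results are those of \cite{RS20}, obtained through the extension, and those of Garc\'ia-Ferrero and R\"uland \cite{GFR20}, who treat the one-dimensional fractional Laplacian, among other operators, by moment estimates. Estimate (ii), which replaces the doubling estimates, combines a standard parametrix with a standard iteration over radii. We have not seen it used in this problem. For a recent extension-free proof of qualitative strong unique continuation, based on Carleman estimates, we refer to \cite{Pra26}.

\subsection{Outline of the article}
Section \ref{sec:prelims} fixes the notation and contains an a priori bound. Estimates (i) and (ii) are proved in Sections \ref{sec:smallness} and \ref{sec:absorb}, respectively, and are combined in Section \ref{sec:proof}.

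\section{Notation and an A Priori Bound}
\label{sec:prelims}

We write $L:=(-\D)^s$, $p:=n+2s$, $D:=-i\nabla$, $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$ and $\hat h(\xi):=\int e^{-ix\cdot\xi}h(x)\,dx$. The open ball with centre $x_0$ and radius $r$ is $B_r(x_0)$, and $B_r:=B_r(0)$. The norm of $L^2(\R^n)$ is $\|\cdot\|$, and $\|h\|_{H^t}:=\|\langle D\rangle^th\|$. For an open set $Q$, the space $H^t(Q)$ consists of restrictions and carries the quotient norm, while $\widetilde H^t(Q)$ is the closure of $C_c^\infty(Q)$ in $H^t(\R^n)$. A solution of \eqref{eq:main} is a function $u\in f+\widetilde H^s(\Omega)$ which satisfies the equation in $\Omega$ in the sense of distributions. The constants $C,c>0$ may change from line to line, but never depend on the large parameter $k$.

We need two facts about $L$. First, its symbol is $|\xi|^{2s}$, so that $\|Lh\|_{H^{-2}}\leq\|h\|$. Second, if $w\in L^2(\R^n)$ has compact support and vanishes in an open set $Q$, then
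\begin{align}
\label{eq:kernel}
Lw(x)=-c_{n,s}\int_{\R^n}|x-y|^{-p}w(y)\,dy\quad\mbox{for } x\in Q,
\end{align}
with $c_{n,s}>0$. This is the singular integral formula for $L$ (see \cite[Section 3]{DPV12}), applied to test functions in $Q$.

Let $\psi$ be the usual mollifier, equal to a multiple of $\exp(-1/(1-|x|^2))$ in $B_1$, zero elsewhere, and of integral one. Let $\chi:=1_{B_{3/4}}*4^n\psi(4\,\cdot)$. Then $0\leq\chi\leq1$, with $\chi=1$ in $B_{1/2}$ and $\chi=0$ outside $B_1$. Cauchy's estimates for $\psi$ on polydiscs of radius $c(1-|x|^2)$ give the familiar bounds
\begin{align}
\label{eq:gevrey}
|\p^\beta\psi|+|\p^\beta\chi|\leq C^{|\beta|+1}(|\beta|!)^2\quad\mbox{for all multi-indices } \beta.
\end{align}

The constant $F$ enters only through the next lemma, which says that a solution cannot consist of high frequencies alone.

\begin{lem}
\label{lem:apriori}
Let $\Omega,W,f$ be as in Theorem \ref{thm:main}, and let $u$ solve \eqref{eq:main} with $|q|\leq E$. Then
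\begin{align*}
\|f\|\leq\|u\|\leq C\|u\|_{H^{-s}},\qquad C=C(n,s,\Omega,W,E,F).
\end{align*}
\end{lem}

\begin{proof}
Write $u=w+f$ with $w\in\widetilde H^s(\Omega)$, so that $\|u\|^2=\|w\|^2+\|f\|^2$. By \eqref{eq:kernel} and $\dist(\Omega,W)>0$ we have $\|Lf\|_{L^2(\Omega)}\leq C\|f\|$. Testing $Lw=-qw-Lf$ in $\Omega$ with $\overline w$ thus gives $\|w\|_{H^s}\leq C\|u\|$. Multiplying an almost optimal extension of $f|_W$ by a fixed cut-off function, we find $\tilde f$ with $\tilde f=f$ in $W$, $\tilde f=0$ in $\Omega$ and $\|\tilde f\|_{H^s}\leq CF\|f\|$. Hence
\begin{align*}
\|u\|^2=\int_{\R^n}u\,\overline{(w+\tilde f)}\,dx\leq\|u\|_{H^{-s}}\|w+\tilde f\|_{H^s}\leq C\|u\|_{H^{-s}}\|u\|. &\qedhere
\end{align*}
\end{proof}

\section{Smallness of the Low Frequencies}
\label{sec:smallness}

We begin with estimate (i). Its proof approximates a plane wave by derivatives of the kernel in \eqref{eq:kernel}.

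\begin{prop}
\label{prop:anti}
Let $R\in\N$, let $k\geq k_0(n,s,R)$ be an integer, and let $B=B_{2/k}(x_0)$. Suppose that $w\in L^2(\R^n)$ vanishes outside $B_R(x_0)$, that $\|w\|\leq1$, and that
\begin{align*}
\|w\|_{L^2(B)}+\|Lw\|_{H^{-2}(B)}\leq e^{-k^4}.
\end{align*}
Then $|\hat w(\xi)|\leq e^{-k}$ for $|\xi|\leq k$.
\end{prop}

\begin{proof}
We may take $x_0=0$. Fix $\xi=|\xi|\theta$ with $|\theta|=1$ and $|\xi|\leq k$, and set
\begin{align*}
\Phi_{j,\ell}(z):=(\theta\cdot z)^\ell|z|^{-p-2j}\quad\mbox{for } z\neq0 \mbox{ and integers } 0\leq\ell\leq j.
\end{align*}

\emph{Step 1: Derivatives of the kernel.}
Direct differentiation gives
\begin{align*}
\Phi_{j+1,0}=\frac{\D\Phi_{j,0}}{(p+2j)(2s+2j+2)},\qquad
\Phi_{j+1,\ell+1}=\frac{\ell\,\Phi_{j,\ell-1}-\theta\cdot\nabla\Phi_{j,\ell}}{p+2j},
\end{align*}
where the term $\ell\,\Phi_{j,\ell-1}$ is absent if $\ell=0$. Since $\ell+1\leq p+2j$, induction on $j$ yields polynomials $Q_{j,\ell}$ such that
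\begin{align}
\label{eq:Q}
\Phi_{j,\ell}=Q_{j,\ell}(D)|z|^{-p},\qquad |Q_{j,\ell}(\eta)|\leq\langle\eta\rangle^{2j}\mbox{ for } \eta\in\R^n.
\end{align}

\emph{Step 2: Approximation of a plane wave.}
Let $K:=(R+1)k$, $I:=8K$, $J:=20K^3$ and $b:=I+p/2$. On the annulus $A:=\{1/k\leq|z|\leq R+1\}$ the variable $t:=(k|z|)^{-2}$ lies in $[K^{-2},1]$. We truncate the binomial series of $1=t^b(1-(1-t))^{-b}$ and the Taylor series of $e^{i\xi\cdot z}$:
\begin{align*}
\Pi(t):=t^b\sum_{m<J}\binom{b+m-1}{m}(1-t)^m,\qquad
\Psi(z):=\Pi(t)\sum_{\ell<I}\frac{(i\xi\cdot z)^\ell}{\ell!}.
\end{align*}
As $1-t\leq(1-t/2)^2$, we have
\begin{align*}
0\leq1-\Pi(t)\leq(1-t/2)^J\,t^b\sum_{m\geq0}\binom{b+m-1}{m}(1-t/2)^m\leq 2^be^{-Jt/2}\leq Ce^{-4K}.
\end{align*}
On $A$ we have $|\xi\cdot z|\leq K$, so the Taylor remainder is at most $K^I/I!\leq(e/8)^{8K}\leq e^{-8K}$. Since $0\leq\Pi\leq1$, it follows that
\begin{align}
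\label{eq:approx}
|\Psi(z)-e^{i\xi\cdot z}|\leq Ce^{-4k}\quad\mbox{for } z\in A.
\end{align}
Next, expand $\Pi$ in the powers $t^{b+m}=k^{-2(b+m)}|z|^{-p-2(I+m)}$, $m<J$. The absolute values of the coefficients add up to at most
\begin{align*}
\sum_{m<J}\binom{b+m-1}{m}2^m\leq4^J\sum_{m\geq0}\binom{b+m-1}{m}2^{-m}=4^J2^b.
\end{align*}
Therefore
\begin{align}
\label{eq:coeff}
\Psi=\sum_{\ell<I\leq j<I+J}c_{j,\ell}\Phi_{j,\ell},\qquad \sum|c_{j,\ell}|\leq4^J2^be^k\leq e^{Ck^3}.
\end{align}

\emph{Step 3: Conclusion.}
Let $w_0:=1_{\R^n\setminus B}\,w$. Then $\|Lw_0\|_{H^{-2}(B)}\leq e^{-k^4}$ and $|\hat w-\hat w_0|\leq Ce^{-k^4}$. Let $\varphi:=k^n\psi(k\,\cdot)$, so that $x-y\in A$ whenever $\varphi(x)w_0(y)\neq0$. By \eqref{eq:kernel}, \eqref{eq:Q} and integration by parts,
\begin{align*}
\left|\iint\Phi_{j,\ell}(x-y)w_0(y)\varphi(x)\,dy\,dx\right|
=c_{n,s}^{-1}|\langle Lw_0,Q_{j,\ell}(-D)\varphi\rangle|\leq Ce^{-k^4}\|\varphi\|_{H^{2j+2}}.
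\end{align*}
For $j<I+J\leq Ck^3$, the bound \eqref{eq:gevrey} gives $\|\varphi\|_{H^{2j+2}}\leq e^{Ck^3\log k}$. Summing by means of \eqref{eq:coeff} and using \eqref{eq:approx} together with $\|w_0\|_{L^1}\leq C$, we obtain
\begin{align*}
|\hat w_0(\xi)|\,|\hat\varphi(-\xi)|=\left|\iint e^{i\xi\cdot(x-y)}w_0(y)\varphi(x)\,dy\,dx\right|\leq e^{Ck^3\log k-k^4}+Ce^{-4k}.
\end{align*}
Finally, $\hat\varphi(-\xi)=\int\varphi(x)\cos(\xi\cdot x)\,dx\geq\cos1$, because $|\xi\cdot x|\leq1$ on the support of $\varphi$. The claim follows for large $k$.
\end{proof}

\section{The Local Absorption Estimate}
\label{sec:absorb}

We now turn to estimate (ii). Throughout this section $k$ is a large integer and
\begin{align*}
N:=k^{14},\qquad\rho:=k^{-5},\qquad\eps:=e^{-3k^4}.
\end{align*}
We separate low and high frequencies with the Fourier multipliers
\begin{align*}
P:=\chi(D/N),\qquad T:=(1-\chi(D/N))|D|^{-2s}.
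\end{align*}
They satisfy
\begin{align}
\label{eq:param}
\mathrm{Id}=P+TL,\qquad\|P\|_{L^2\to L^2}\leq1,\qquad\|T\|_{L^2\to L^2}\leq\mu:=(2/N)^{2s}.
\end{align}
In contrast to $L$, both operators have symbols which are smooth at the origin. They are therefore local up to an exponentially small error.

\begin{lem}
\label{lem:local}
Let $k\geq k_0(n,s)$, $S\in\{P,T\}$ and $t>0$. If $h\in H^{-2}(\R^n)$ and $h|_{B_{t+\rho}}\in L^2(B_{t+\rho})$, then
\begin{align*}
\|Sh\|_{L^2(B_t)}\leq\|S\|_{L^2\to L^2}\|h\|_{L^2(B_{t+\rho})}+\eps\left(\|h\|_{H^{-2}}+\|h\|_{L^2(B_{t+\rho})}\right).
\end{align*}
\end{lem}

\begin{proof}
Let $a(\xi)$ be $\chi(\xi)$ if $S=P$ and $(1-\chi(\xi))|\xi|^{-2s}$ if $S=T$, and let $\kappa$ be its inverse Fourier transform. By \eqref{eq:gevrey}, Cauchy's estimates for $|\xi|^{-2s}$ and Leibniz's rule,
\begin{align*}
|\p^\beta a(\xi)|\leq C^{|\beta|+1}(|\beta|!)^2\langle\xi\rangle^{-|\beta|}.
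\end{align*}
Thus, for $|\beta|\leq2$, $m\geq n+3$ and $x\neq0$,
\begin{align*}
|x|^m|\p^\beta\kappa(x)|\leq C^m\max_{1\leq j\leq n}\|\p_j^m(\xi^\beta a)\|_{L^1}\leq(C_1m)^{2m}.
\end{align*}
Choosing $m=\lfloor\sqrt{|x|}/(eC_1)\rfloor$, we get $|\p^\beta\kappa(x)|\leq Ce^{-c\sqrt{|x|}}$ for large $|x|$.

The convolution kernel $\kappa_S$ of $S$ is $N^n\kappa(N\,\cdot)$ or $N^{n-2s}\kappa(N\,\cdot)$, respectively. Since $\rho^{-1}\leq N$ and $N\rho=k^9$, its far part $\kappa_\infty:=(1-\chi(\cdot/\rho))\kappa_S$ satisfies
\begin{align*}
\|(1-\D)\kappa_\infty\|_{L^1}\leq CN^2e^{-c\sqrt{N\rho}}=Ck^{28}e^{-ck^{9/2}}\leq\eps.
\end{align*}
Write $h=h'+h''$, where $h'$ is the extension of $h|_{B_{t+\rho}}$ by zero. As $h''$ vanishes in $B_{t+\rho}$ and $\kappa_S-\kappa_\infty$ is supported in $\overline{B_\rho}$, we have $Sh=Sh'+\kappa_\infty*h''$ in $B_t$. By Young's inequality, $\|\kappa_\infty*h''\|\leq\eps\|h''\|_{H^{-2}}\leq\eps(\|h\|_{H^{-2}}+\|h'\|)$, which proves the lemma.
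\end{proof}

In the next result $U$ plays the role of $(q_1-q_2)(x_0)\,u_1$.

\begin{prop}
\label{prop:absorb}
Let $E\geq1$ and $k\geq k_0(n,s,E)$. Let $U,v\in L^2(\R^n)$ with $\|U\|,\|v\|\leq2E$. Suppose that in $B_{8/k}(x_0)$ the distributions $LU$ and $Lv$ are functions which satisfy
\begin{align}
\label{eq:ineq}
|LU|\leq E|U|,\qquad|Lv+U|\leq\tfrac14|U|+E|v|,
\end{align}
and that $|\hat v(\xi)|\leq2e^{-N}$ for $|\xi|\leq N$. Then $\|U\|_{L^2(B_{2/k}(x_0))}\leq e^{-2k^4}$.
\end{prop}

\begin{proof}
We take $x_0=0$. By \eqref{eq:param},
\begin{align*}
U=TLU+P(Lv+U)-PLv,\qquad v=TLv+Pv.
\end{align*}
The assumption on $\hat v$ gives $\|Pv\|+\|PLv\|\leq CN^{2+n/2}e^{-N}\leq\eps$. To the other three terms we apply Lemma \ref{lem:local}, noting that $LU$, $Lv+U$ and $Lv$ are bounded by $C(E)$ both in $H^{-2}(\R^n)$ and in $L^2(B_{8/k})$. With $X(t):=\|U\|_{L^2(B_t)}$ and $Y(t):=\|v\|_{L^2(B_t)}$, we infer from \eqref{eq:ineq} that for $t+\rho\leq8/k$
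\begin{align*}
X(t)&\leq\left(\tfrac14+\mu E\right)X(t+\rho)+E\,Y(t+\rho)+C\eps,\\
Y(t)&\leq\tfrac54\mu\,X(t+\rho)+\mu E\,Y(t+\rho)+C\eps.
\end{align*}
For large $k$ we have $24\mu E\leq1$. Then $Z:=X+4EY$ satisfies
\begin{align*}
Z(t)\leq\left(\tfrac14+6\mu E\right)Z(t+\rho)+C\eps\leq\tfrac12Z(t+\rho)+C\eps.
\end{align*}
There are $6k^4$ steps of length $\rho$ from $2/k$ to $8/k$. Hence
\begin{align*}
X(2/k)\leq2^{-6k^4}Z(8/k)+C\eps\leq Ce^{-3k^4}\leq e^{-2k^4}. &\qedhere
\end{align*}
\end{proof}

\section{Proof of the Stability Estimate}
\label{sec:proof}

It remains to apply Propositions \ref{prop:anti} and \ref{prop:absorb} to the two solutions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $E\geq1$. Let $u_j$ solve \eqref{eq:main} with potential $q_j$. After relabelling, and after multiplying $f$ by a constant (which changes neither $F$ nor $\delta/\|f\|$), we have $\|u_2\|\leq\|u_1\|=1$. Lemma \ref{lem:apriori} then gives
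\begin{align}
\label{eq:lower}
\|f\|\leq1,\qquad\|u_1\|_{H^{-s}}\geq c_0,
\end{align}
with $c_0=c_0(n,s,\Omega,W,E,F)>0$. Set $v:=u_1-u_2$ and $g:=q_1-q_2$, and fix an integer $R>\diam(\Omega\cup W)$. Let $k$ be an integer with
\begin{align}
\label{eq:k}
k\geq k_0\quad\mbox{and}\quad\delta\leq e^{-k^{56}}\|f\|,
\end{align}
where $k_0=k_0(n,s,\Omega,W,E,F)$ is sufficiently large. As before, $N=k^{14}$.

\emph{Step 1: The low frequencies of $v$.}
The set $W$ contains a ball $B$ of radius $2/N$. We have $v=0$ in $B$ and $\|Lv\|_{H^{-2}(B)}\leq\delta\leq e^{-N^4}$. Proposition \ref{prop:anti}, applied to $v/2$ with $N$ in place of $k$, gives $|\hat v(\xi)|\leq2e^{-N}$ for $|\xi|\leq N$.

\emph{Step 2: The interior estimate.}
We claim that
\begin{align}
\label{eq:claim}
|g(x_0)|\leq8E(8/k)^\alpha\quad\mbox{whenever } B_{8/k}(x_0)\subset\Omega.
\end{align}
Suppose that this fails, and let $g_0:=g(x_0)$. Then $1/k\leq|g_0|\leq2E$, and in $B_{8/k}(x_0)$ we have $|g-g_0|\leq2E(8/k)^\alpha\leq|g_0|/4$. For $U:=g_0u_1$ the equations for $u_1$ and $u_2$ give
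\begin{align*}
LU=-q_1U,\qquad Lv+U=(g_0-g)u_1-q_2v\quad\mbox{in } \Omega,
\end{align*}
so that \eqref{eq:ineq} holds. By Step 1, Proposition \ref{prop:absorb} applies. Using also $Lu_1=-q_1u_1$, we obtain
\begin{align*}
\|u_1\|_{L^2(B_{2/k}(x_0))}+\|Lu_1\|_{L^2(B_{2/k}(x_0))}\leq(1+E)\,k\,e^{-2k^4}\leq e^{-k^4}.
\end{align*}
Proposition \ref{prop:anti}, now applied to $u_1$, shows that $|\hat u_1(\xi)|\leq e^{-k}$ for $|\xi|\leq k$. Splitting the frequencies at $|\xi|=k$, we arrive at
\begin{align*}
\|u_1\|_{H^{-s}}\leq Ck^{n/2}e^{-k}+k^{-s}.
\end{align*}
For large $k_0$ this contradicts \eqref{eq:lower}, and \eqref{eq:claim} is proved.

\emph{Step 3: Conclusion.}
Since $\Omega$ is Lipschitz, it satisfies a uniform interior cone condition. Thus every $x\in\Omega$ lies within distance $C/k$ of a point $x_0$ with $B_{8/k}(x_0)\subset\Omega$. By \eqref{eq:claim} and the H\"older bound,
\begin{align*}
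\|g\|_{L^\infty(\Omega)}\leq Ck^{-\alpha}\quad\mbox{for every integer $k$ satisfying \eqref{eq:k}.}
\end{align*}
If $\delta=0$, we let $k\to\infty$. If $0<\delta\leq e^{-k_0^{56}}\|f\|$, where $k_0$ is taken to be an integer, we choose $k=\lfloor(\log(\|f\|/\delta))^{1/56}\rfloor$ and obtain \eqref{eq:stab}. In the remaining case \eqref{eq:stab} follows from $|g|\leq2E$ by enlarging $C$.
\end{proof}

\begin{rmk}
\label{rmk:size}
In \cite[Theorem 1]{Rue21} (we refer to the arXiv version) the constants are said to depend on $f$ through $F$ and $\|f\|_{H^{s+\epsilon}(W)}$. This has to be understood together with a lower bound on the size of $f$. To see this, fix admissible potentials $q_1\neq q_2$. Well-posedness and the bound $\|Lf\|_{L^2(\Omega)}\leq C\|f\|$ give $\delta\leq C(q_1,q_2)\|f\|$. Now take $f_0\in C_c^\infty(W)\setminus\{0\}$ and
\begin{align*}
f_\lambda:=\lambda^{-\epsilon}\left(1+\lambda^{-s}\cos(\lambda x_1)\right)f_0,\qquad\lambda\to\infty.
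\end{align*}
Then $\|f_\lambda\|\simeq\|f_\lambda\|_{H^s(W)}\simeq\lambda^{-\epsilon}$ and $\|f_\lambda\|_{H^{s+\epsilon}(W)}\simeq1$. After normalising the last norm to be one, both listed quantities can be kept fixed while $\delta\to0$. Hence the factor $\|f\|_{L^2(W)}$ in \eqref{eq:stab} cannot be replaced by a function of these two quantities. Under a normalisation such as $\|f\|_{H^s(W)}=1$ it can be replaced by $1/F$.
\end{rmk}

\end{document}
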